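# A Short Proof of the Realizability Correspondence for Non-symmetric Closed Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomita matched four classes of applicative structures with four structures on their categories of assemblies: closed multicategories, closed categories, monoidal closed categories and monoidal bi-closed categories. We give a short proof of both directions of this correspondence. Units and tensor products come from a single lemma on tuples, and the axioms for the left application of a bi-BDI-algebra are replaced by one property of one element. The converses then follow by evaluating natural isomorphisms at identity maps.

The proof treats assemblies and modest sets together and needs fewer hypotheses than the original. In particular, it gives the converses for monoidal closed and monoidal bi-closed categories of modest sets, which Tomita left open.

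## 1. Introduction

In the categorical form of Kleene's realizability [Kle45], a set $\mathcal A$ with a binary operation determines a category $\mathsf{Asm}(\mathcal A)$ of assemblies and a full subcategory $\mathsf{Mod}(\mathcal A)$ of modest sets. Combinators in $\mathcal A$ become structure on these categories. The combinators $\mathbf S,\mathbf K$ make them Cartesian closed [Lon95], and $\mathbf B,\mathbf C,\mathbf I$ make them symmetric monoidal closed [AL05, Hos07].

Tomita [Tom21, Tom22, Tom23] found the combinators for four structures without symmetry, and showed that they are also necessary. Our aim is to simplify the proof of this correspondence. We call a closed structure *standard* if its internal homs consist of the realized functions with their usual realizers (Definition 2.4).

**Theorem 1.1.** *Let $\mathcal A$ be a total applicative structure, and let $\mathbb C$ be either $\mathsf{Asm}(\mathcal A)$ or $\mathsf{Mod}(\mathcal A)$. In each row of Table 1, $\mathcal A$ belongs to the given class if and only if $\mathbb C$ has a standard structure of the given kind.*

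| Class of $\mathcal A$ | Structure on $\mathbb C$ | Propositions here | Propositions of [Tom23] |
|---|---|---|---|
| $\mathbf{BI}(-)^\bullet$-algebra | closed multicategory | 3.3, 4.1 | 3.8, 5.4, 5.10 |
| $\mathbf{BII}^\times(-)^\bullet$-algebra | closed category | 3.7, 4.3 | 3.14, 5.5, 5.11 |
| $\mathbf{BII}^\times\mathbf{LP}(-)^\bullet$-algebra | monoidal closed category | 3.8, 4.4 | 3.22, 3.23, 5.7 |
| bi-$\mathbf{BDI}$-algebra | monoidal bi-closed category | 3.12, 4.5 | 3.35, 3.36, 5.8 |

*Table 1. The correspondence.*

Theorem 1.1 contains all the propositions in the last column. The converses in [Tom23] assume standardness, and in the last three rows they also prescribe the structure maps or the underlying sets of further objects. We do not need these extra assumptions. The last two converses for $\mathsf{Mod}(\mathcal A)$ are posed as a problem in [Tom23, Section 8].

Section 2 fixes the definitions. In Section 3 we construct the four structures. The original proof builds the monoidal structure twice, once for each of the last two rows, with separate realizers for the unitors, the associator and their inverses. We obtain all of these maps from one lemma, which also gives the unit of a closed category and covers modest sets. We then show that a bi-$\mathbf{BDI}$-algebra is just a $\mathbf{BI}(-)^\bullet$-algebra with an element that we call a *left evaluator*. This removes the need for two-sided bracket abstraction.

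In Section 4 we prove the converses. The longest original argument is the bi-closed one, which uses five auxiliary evaluation realizers and left homs nested to depth three. Ours uses one left hom and one evaluation realizer.

Section 5 adds the symmetric and Cartesian cases, which are not needed for Theorem 1.1. Sections 6 and 7 contain related work and the conclusion.

No result of [Tom21, Tom22, Tom23] is assumed. The only result we quote is that every monoidal closed category is a closed category.

## 2. Background

### 2.1. Assemblies and maps of several variables

**Definition 2.1.** A *total applicative structure* is a set $\mathcal A$ with a binary operation, written by juxtaposition and associated to the left. An *assembly* $X$ is a set $|X|$ together with a non-empty set $\|x\|\subseteq\mathcal A$ of *realizers* for each $x\in|X|$. It is *modest* if distinct elements have no common realizer.

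**Definition 2.2.** Let $\Gamma=X_1,\dots,X_n$ be a list of assemblies, with $n\ge0$. An element $r\in\mathcal A$ *realizes* a function $f:|X_1|\times\dots\times|X_n|\to|Z|$ if
$$r\,a_1\cdots a_n\in\|f(x_1,\dots,x_n)\|\qquad\text{whenever each }a_k\in\|x_k\|.$$
A function with a realizer is a *map* $\Gamma\to Z$. These maps, with their realizers, form an assembly $[\Gamma;Z]$. For $n=0$ this assembly is $Z$.

We abbreviate $r\,a_1\cdots a_n$ to $r\,\bar a$. The following facts hold for every $\mathcal A$.

- **(F1)** Currying identifies $[\Delta,\Gamma;Z]$ with $[\Delta;[\Gamma;Z]]$, with the same realizers. Indeed, if $r$ realizes $f$ and $\bar a$ realizes $\bar x$, then $r\,\bar a$ realizes $f(\bar x,-)$, and conversely.
- **(F2)** If $Z$ is modest, so is $[\Gamma;Z]$. Indeed, if $r$ realizes $f$ and $g$, then $r\,\bar a$ realizes both $f(\bar x)$ and $g(\bar x)$.
- **(F3)** Let $A$ be the modest set with $|A|=\mathcal A$ and $\|a\|=\{a\}$, and let $A^n$ be the list of $n$ copies of $A$. Each $r\in\mathcal A$ realizes exactly one map $A^n\to A$, namely $\bar a\mapsto r\,\bar a$.

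Throughout, $\mathbb C$ denotes either $\mathsf{Asm}(\mathcal A)$, whose objects are all assemblies, or $\mathsf{Mod}(\mathcal A)$, whose objects are the modest ones. All objects are taken in $\mathbb C$, and $\mathbb C(X,Y)$ is the set of maps $X\to Y$. In both cases $\mathbb C$ contains $A$ and is closed under $[-;-]$.

### 2.2. Closed structures

The first two notions below are those of [Man12], with the order of arguments used in [Tom23].

**Definition 2.3.**

1. A multicategory is *closed* if for all $\Gamma,Z$ it has an object $[\Gamma;Z]$ and a map $ev:[\Gamma;Z],\Gamma\to Z$ such that composition with $ev$ is a bijection from maps $\Delta\to[\Gamma;Z]$ to maps $\Delta,\Gamma\to Z$.

2. A *closed category* is a category with a functor $[-;-]$, contravariant in its first argument, an object $I$, and maps
$$i_X:[I;X]\xrightarrow{\ \cong\ }X,\qquad j_X:I\to[X;X],\qquad L^X_{Y,Z}:[Y;Z]\to[[X;Y];[X;Z]].$$
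These are natural or extranatural in each variable, and they satisfy:
   - (C1) $L^X_{Y,Y}\circ j_Y=j_{[X;Y]}$;
   - (C2) $i_{[X;Y]}\circ[j_X;id]\circ L^X_{X,Y}=id$;
   - (C3) $[L^X_{Y,Z};id]\circ L^{[X;Y]}_{[X;Z],[X;W]}\circ L^X_{Z,W}=[id;L^X_{Y,W}]\circ L^Y_{Z,W}$;
   - (C4) $[id;i_Y]\circ L^I_{X,Y}=[i_X;id]$;
   - (C5) $f\mapsto[id;f]\circ j_X$ is a bijection from maps $X\to Y$ to maps $I\to[X;Y]$.

3. A monoidal category is *closed* if it has a functor $[-;-]$ and bijections between maps $X\otimes Y\to Z$ and maps $X\to[Y;Z]$, natural in $X,Y,Z$. It is *bi-closed* if, in addition, each functor $X\otimes-$ has a right adjoint $X\multimap-$.

A monoidal closed category is a closed category with the same unit $I$ and the same functor $[-;-]$ ([EK66]; see also [Man12, Section 1]).

**Definition 2.4.** A closed multicategory structure on $\mathbb C$ is *standard* if its maps and internal homs are those of Definition 2.2, composition is substitution, and $ev$ is evaluation.

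A structure of one of the other three kinds is *standard* if:

- its underlying category consists of the unary maps, with the identities and composition of functions;
- $[X;Y]$ is the assembly of Definition 2.2, and $[f;g](h)=g\circ h\circ f$.

Nothing is prescribed about $I$, $i$, $j$, $L$, $\otimes$, $\multimap$ or the adjunctions.

## 3. From combinators to closed structures

Equations between expressions over $\mathcal A$ are understood to hold for all values of their variables.

### 3.1. Planar expressions and closed multicategories

**Definition 3.1.** $\mathcal A$ is a *$\mathbf{BI}(-)^\bullet$-algebra* if it has elements $\mathbf B$, $\mathbf I$, and $a^\bullet$ for each $a\in\mathcal A$, such that
$$\mathbf Bxyz=x(yz),\qquad \mathbf Ix=x,\qquad a^\bullet x=xa.$$

An expression is *planar in $x_1,\dots,x_n$* if it is built by application from elements of $\mathcal A$ and these variables, which occur once each and in this order. The next lemma is Tomita's bracket abstraction.

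**Lemma 3.2.** *In a $\mathbf{BI}(-)^\bullet$-algebra, every expression $M$ planar in $x_1,\dots,x_n$ equals $r\,x_1\cdots x_n$ for some $r\in\mathcal A$.*

*Proof.* The case $n=0$ is trivial. By induction on $n$, it suffices to write $M=Nx_n$ with $N$ planar in $x_1,\dots,x_{n-1}$. This follows by induction on $M$ from
$$x_n=\mathbf Ix_n,\qquad M'(Nx_n)=\mathbf BM'Nx_n,\qquad (Nx_n)\,c=\mathbf Bc^\bullet Nx_n.$$
In the last case $c$ contains no variables, since $x_n$ occurs last. So $c$ denotes an element of $\mathcal A$. ∎

**Proposition 3.3.** *If $\mathcal A$ is a $\mathbf{BI}(-)^\bullet$-algebra, then $\mathbb C$ is a standard closed multicategory.*

*Proof.* Identities and evaluations are realized by $\mathbf I$. If $q$ realizes $g$ and $p$ realizes $f$, then Lemma 3.2, applied to $q\,\bar a\,(p\,\bar b)\,\bar c$, gives a realizer of $g(\bar x,f(\bar y),\bar z)$. So maps are closed under substitution and form a multicategory. It is closed by (F1). ∎

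In particular, $(h,x)\mapsto g(h(f(x)))$ is a map for any unary maps $f,g$. Its curried form is $[f;g]$, so the standard functor $[-;-]$ exists.

### 3.2. Tuplings, closed categories and monoidal closed categories

**Definition 3.4.** A *$\mathbf{BII}^\times(-)^\bullet$-algebra* is a $\mathbf{BI}(-)^\bullet$-algebra with an element $\mathbf I^\times$ such that $\mathbf I^\times x\,\mathbf I=x$. It is a *$\mathbf{BII}^\times\mathbf{LP}(-)^\bullet$-algebra* if it also has elements $\mathbf L,\mathbf P$ such that $\mathbf Lx(\mathbf Pyz)=xyz$.

These two axioms are instances of one condition.

**Definition 3.5.** An *$n$-tupling* is a pair $(\mathbf L,\mathbf P)$ of elements such that
$$\mathbf Lx(\mathbf Py_1\cdots y_n)=x\,y_1\cdots y_n.$$

The second axiom of Definition 3.4 asks for a 2-tupling, and the first is equivalent to the existence of a 0-tupling. Indeed, $(\mathbf I^\times,\mathbf I)$ is a 0-tupling. Conversely, given a 0-tupling $(\mathbf L,\mathbf P)$, Lemma 3.2 gives $\mathbf I^\times$ with $\mathbf I^\times xy=\mathbf Lx(y\mathbf P)$, and then $\mathbf I^\times x\,\mathbf I=\mathbf Lx\mathbf P=x$.

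**Lemma 3.6.** *Let $\mathcal A$ be a $\mathbf{BI}(-)^\bullet$-algebra with an $n$-tupling, and let $\Gamma=X_1,\dots,X_n$. There are an object $T$ and a surjective map $u:\Gamma\to T$ such that, for all $Z,\Delta,\Delta'$:*

1. *$f\mapsto f\circ u$ is an isomorphism $[T;Z]\to[\Gamma;Z]$;*
2. *substitution of $u$ is a bijection from maps $\Delta,T,\Delta'\to Z$ to maps $\Delta,\Gamma,\Delta'\to Z$.*

*Proof.* Give each tuple $\bar x\in|X_1|\times\dots\times|X_n|$ the realizers $\mathbf P\bar a$ with $a_k\in\|x_k\|$. For $\mathsf{Asm}(\mathcal A)$, this assembly is $T$. For $\mathsf{Mod}(\mathcal A)$, divide by the equivalence relation generated by having a common realizer, and give each class the realizers of its members. The result $T$ is modest. In both cases the canonical surjection $u$ is realized by $\mathbf P$.

1. The function $f\mapsto f\circ u$ is a map by substitution and currying, and it is injective since $u$ is surjective. Let $r$ realize $g:\Gamma\to Z$. Since $\mathbf Lr(\mathbf P\bar a)=r\,\bar a$, the element $\mathbf Lr$ sends every realizer of a tuple $\bar x$ to a realizer of $g(\bar x)$. If $Z$ is modest, it follows that $g$ agrees on tuples with a common realizer. So in both cases $g=f\circ u$ for a function $f$ realized by $\mathbf Lr$. Thus the inverse exists and is realized by $\mathbf L$.

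2. By (F1), the two sets consist of the maps from $\Delta$ to $[T;[\Delta';Z]]$ and to $[\Gamma;[\Delta';Z]]$. Compose with the isomorphism in (1). ∎

**Proposition 3.7.** *If $\mathcal A$ is a $\mathbf{BII}^\times(-)^\bullet$-algebra, then $\mathbb C$ is a standard closed category.*

*Proof.* For $n=0$, Lemma 3.6 gives an object $I$ with one element $*$ and isomorphisms $i_X(p)=p(*)$. Let $j_X=i^{-1}_{[X;X]}(id_X)$, so that $j_X(*)=id_X$. Let $L$ be the curried form of the map $(g,f,x)\mapsto g(f(x))$, so that $L(g)(f)=g\circ f$.

On elements, (C1)–(C4) read
$$id\circ f=f,\qquad g\circ id=g,\qquad h\circ(g\circ f)=(h\circ g)\circ f,\qquad (g\circ p)(*)=g(p(*)).$$
The naturality and extranaturality conditions are instances of the same identities. The function in (C5) is $i_{[X;Y]}^{-1}$. ∎

Now let $\mathcal A$ be a $\mathbf{BII}^\times\mathbf{LP}(-)^\bullet$-algebra. For $n=2$, write $X\otimes Y$ for $T$ and $x\otimes y$ for $u(x,y)$. A *word* on $\Gamma=X_1,\dots,X_n$ is an object $W$ formed from $X_1,\dots,X_n$, once each and in this order, using $\otimes$ and copies of $I$. Forming the same expression from elements, with $*$ for $I$, gives a surjective map $w:\Gamma\to W$. Repeated use of Lemma 3.6(2) shows:

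> **(W)** Every map $\Delta,\Gamma\to Z$ has the form $f(\bar d,w(\bar x))$ for a unique map $f:\Delta,W\to Z$.

**Proposition 3.8.** *If $\mathcal A$ is a $\mathbf{BII}^\times\mathbf{LP}(-)^\bullet$-algebra, then $\mathbb C$ is a standard monoidal closed category.*

*Proof.* By (W) and closure under substitution, the formulas
$$x\otimes y\mapsto f(x)\otimes g(y),\qquad (x\otimes y)\otimes z\leftrightarrow x\otimes(y\otimes z),\qquad *\otimes x\leftrightarrow x\leftrightarrow x\otimes *$$
define maps. These are $f\otimes g$, the associator, the unitors and their inverses. In each equation for functoriality, naturality, the pentagon or the triangle, the domain is a word. The two sides agree on its elements $w(\bar x)$ by these formulas, and it has no other elements.

Finally, (W) and (F1) show that $f\mapsto(x\mapsto(y\mapsto f(x\otimes y)))$ is a bijection $\mathbb C(X\otimes Y,Z)\to\mathbb C(X,[Y;Z])$. This formula is natural in $X,Y,Z$. ∎

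### 3.3. Left evaluators and monoidal bi-closed categories

**Definition 3.9.** $\mathcal A$ is a *bi-$\mathbf{BDI}$-algebra* if it has a second total binary operation $\triangleright$, elements $\mathbf B,\mathbf B',\mathbf D,\mathbf D',\mathbf I,\mathbf I'$, and elements $a^\triangleleft,a^\triangleright$ for each $a\in\mathcal A$, such that
$$
\begin{aligned}
\mathbf Bxyz&=x(yz), & z\triangleright(y\triangleright(x\triangleright\mathbf B'))&=(z\triangleright y)\triangleright x,\\
x\triangleright(\mathbf Dyz)&=(x\triangleright y)\,z,\qquad & (z\triangleright(y\triangleright\mathbf D'))\,x&=z\triangleright(yx),\\
\mathbf Ix&=x, & x\triangleright\mathbf I'&=x,\\
a^\triangleleft x&=x\triangleright a, & x\triangleright a^\triangleright&=ax.
\end{aligned}
$$

**Definition 3.10.** An element $\mathbf E$ is a *left evaluator* if for every $n\ge0$ and every $r\in\mathcal A$ there is $s\in\mathcal A$ such that
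$$r\,x\,y_1\cdots y_n=\mathbf Ex(s\,y_1\cdots y_n).\tag{E}$$

**Lemma 3.11.** *$\mathcal A$ is a bi-$\mathbf{BDI}$-algebra if and only if it is a $\mathbf{BI}(-)^\bullet$-algebra with a left evaluator.*

*Proof.* In a bi-$\mathbf{BDI}$-algebra, put $a^\bullet=(\mathbf D\mathbf I'a)^\triangleleft$ and $\mathbf E=(\mathbf I\triangleright\mathbf D')^\triangleleft$. Then
$$a^\bullet x=(x\triangleright\mathbf I')\,a=xa,\qquad \mathbf Exy=(x\triangleright(\mathbf I\triangleright\mathbf D'))\,y=x\triangleright y.$$
Given $r$, put $M_0=r^\triangleright$ and $M_k=\mathbf DM_{k-1}y_k$. The axiom for $\mathbf D$ gives
$$r\,x\,y_1\cdots y_n=(x\triangleright M_0)\,y_1\cdots y_n=x\triangleright M_n.$$
Since $M_n$ is planar in $y_1,\dots,y_n$, Lemma 3.2 gives (E).

Conversely, let $\mathbf E$ be a left evaluator. Put $x\triangleright y=\mathbf Exy$ and $a^\triangleleft=\mathbf Ba^\bullet\mathbf E$, so that $a^\triangleleft x=x\triangleright a$. By Lemma 3.2 and $n$ uses of (E), every expression planar in $x_1,\dots,x_n$ equals
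$$x_1\triangleright(x_2\triangleright\cdots(x_n\triangleright c)\cdots)$$
for some $c\in\mathcal A$. Take $\mathbf I'$, $a^\triangleright$, $\mathbf B'$ and $\mathbf D'$ to be the elements $c$ for the planar expressions
$$x,\qquad ax,\qquad \mathbf E(\mathbf Ezy)x,\qquad \mathbf B(\mathbf Ez)y,$$
respectively. The axioms for the first three hold by construction. The axiom for $\mathbf D'$ holds because $\mathbf B(\mathbf Ez)yx=z\triangleright(yx)$. ∎

**Proposition 3.12.** *If $\mathcal A$ is a bi-$\mathbf{BDI}$-algebra, then $\mathbb C$ is a standard monoidal bi-closed category.*

*Proof.* Let $\mathbf E$ be a left evaluator. For $r=\mathbf I$, equation (E) says that $(\mathbf E,s)$ is an $n$-tupling. So Proposition 3.8 applies.

Let $X\multimap Y$ consist of the maps $f:X\to Y$, where $s$ now counts as a realizer of $f$ if $\mathbf Eas\in\|f(x)\|$ whenever $a\in\|x\|$. Such an $s$ exists by (E) with $n=0$. As in (F2), this assembly is modest if $Y$ is.

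The evaluation $(x,f)\mapsto f(x)$ is realized by $\mathbf E$. Hence each map $h:Z\to(X\multimap Y)$ gives a map $(x,z)\mapsto h(z)(x)$, which determines $h$. Conversely, let $r$ realize $f:X,Z\to Y$. Each $f(-,z)$ is a map by substitution, and the $s$ given by (E) with $n=1$ realizes $z\mapsto f(-,z)$. Therefore
$$\mathbb C(Z,X\multimap Y)\cong\{\text{maps }X,Z\to Y\}\cong\mathbb C(X\otimes Z,Y),$$
naturally in $Z$. So $X\otimes-$ has a right adjoint. ∎

## 4. Necessity of the combinators

We recover each combinator as a realizer of a map involving the object $A$ of (F3).

**Proposition 4.1.** *If $\mathbb C$ is a standard closed multicategory, then $\mathcal A$ is a $\mathbf{BI}(-)^\bullet$-algebra.*

*Proof.* The identity of $A$ fixes every nullary map, so it is the identity function. Its realizer $\mathbf I$ also realizes application $A,A\to A$. By substitution, $(x,y,z)\mapsto x(yz)$ and $x\mapsto xa$ are maps. Their realizers are $\mathbf B$ and $a^\bullet$. ∎

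For the other three rows we use a converse of Lemma 3.6.

**Lemma 4.2.** *Let $\mathbb C$ be a standard closed category, and let $\theta_Z:[T;Z]\to[A^n;Z]$ be an isomorphism natural in $Z$. Then $\theta_Z(f)=f\circ u$, where $u=\theta_T(id_T)$, and $\mathcal A$ has an $n$-tupling.*

*Proof.* The formula is the naturality square for $f:T\to Z$, evaluated at $id_T$.

Let $\mathbf P$ realize $u$ and let $\mathbf L$ realize $\theta_A^{-1}$. Any $x\in\mathcal A$ realizes the map $g(\bar y)=x\,\bar y$. So $\mathbf Lx$ realizes a map $f:T\to A$ with $f\circ u=g$. Then $\mathbf Lx(\mathbf P\bar y)$ realizes the element $x\,\bar y$ of $A$, and hence equals it. ∎

**Proposition 4.3.** *If $\mathbb C$ is a standard closed category, then $\mathcal A$ is a $\mathbf{BII}^\times(-)^\bullet$-algebra.*

*Proof.* Apply Lemma 4.2 to $i$, with $n=0$. It gives a 0-tupling and an element $*\in|I|$ such that $i_X(p)=p(*)$. So for each $x\in|X|$ there is exactly one map $p_x:I\to X$ with $p_x(*)=x$.

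We next show that $L$ is composition, which [Tom23] assumes.

- Give $\{*\}$ the realizers it has in $I$. This is a modest set, and its inclusion in $I$ is realized by any realizer of $id_I$. The composite of $p_*:I\to\{*\}$ with this inclusion fixes $*$, so it is $id_I$. Hence $|I|=\{*\}$.
- Extranaturality gives $j_X(*)\circ p_x=p_x\circ j_I(*)=p_x$ for every $x$. Hence $j_X(*)=id_X$.
- Now (C1) gives $L^X_{Y,Y}(id_Y)=id$. Naturality in $Z$ then gives $L^X_{Y,Z}(g)=[id_X;g]$, that is, $L(g)(f)=g\circ f$.

Let $\mathbf I$, $\mathbf B$ and $a^\bullet$ realize $id_A$, $L^A_{A,A}$ and $i_A\circ[p_a;id_A]$. The last of these maps is $h\mapsto h(a)$. Since each $x\in\mathcal A$ realizes the element $y\mapsto xy$ of $[A;A]$, the equations of Definition 3.1 hold. The 0-tupling supplies $\mathbf I^\times$. ∎

**Proposition 4.4.** *If $\mathbb C$ is a standard monoidal closed category, then $\mathcal A$ is a $\mathbf{BII}^\times\mathbf{LP}(-)^\bullet$-algebra.*

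*Proof.* Proposition 4.3 applies, so only a 2-tupling is needed. The bijections
$$\mathbb C(X,[A\otimes A;Z])\cong\mathbb C(X\otimes(A\otimes A),Z)\cong\mathbb C((X\otimes A)\otimes A,Z)\cong\mathbb C(X,[A;[A;Z]])$$
are natural in $X$ and $Z$. By the Yoneda lemma and (F1), $[A\otimes A;Z]\cong[A^2;Z]$ naturally in $Z$. Apply Lemma 4.2. ∎

**Proposition 4.5.** *If $\mathbb C$ is a standard monoidal bi-closed category, then $\mathcal A$ is a bi-$\mathbf{BDI}$-algebra.*

*Proof.* By Proposition 4.4 and Lemma 3.11, only a left evaluator is needed. Put $H=A\multimap A$. The bijections
$$\mathbb C(Z,H)\cong\mathbb C(A\otimes Z,A)\cong\mathbb C(A,[Z;A])\cong\{\text{maps }A,Z\to A\}$$
are natural in $Z$. Let $e:A,H\to A$ correspond to $id_H$, and let $\mathbf E$ realize $e$. By naturality, every map $A,Z\to A$ has the form $e(x,h(z))$ for some map $h:Z\to H$.

Given $r$ and $n$, choose a word $w:A^n\to W$ for the tensor product constructed in Section 3.2. By (W) and the previous paragraph,
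$$r\,x\,\bar y=e\bigl(x,h(w(\bar y))\bigr)$$
for some map $h:W\to H$. If $s$ realizes $h\circ w$, then $\mathbf Ex(s\,\bar y)$ realizes this element of $A$, and hence equals it. This is (E). ∎

This completes the proof of Theorem 1.1.

**Remark 4.6.** Standardness cannot be omitted. The integers with application $a\cdot b=a+b$ lie in all four classes: take $\triangleright$ to be addition, all combinators to be $0$, and $a^\bullet=a^\triangleleft=a^\triangleright=a$. The application $a\cdot b=b-a$ gives the same assemblies and the same unary maps, but it has no $\mathbf B$.

## 5. The symmetric and Cartesian cases

The two classical correspondences, whose converses are [Tom23, Propositions 5.1 and 5.3], follow by the same method. A *$\mathbf{BCI}$-algebra* has $\mathbf B$, $\mathbf I$ and an element with $\mathbf Cxyz=xzy$. An *$\mathbf{SK}$-algebra* has elements with $\mathbf Sxyz=xz(yz)$ and $\mathbf Kxy=x$.

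**Proposition 5.1.** *A total applicative structure $\mathcal A$ is a $\mathbf{BCI}$-algebra (respectively, an $\mathbf{SK}$-algebra) if and only if $\mathbb C$ has a standard monoidal closed structure that is symmetric (respectively, Cartesian).*

*Proof.* A $\mathbf{BCI}$-algebra satisfies Definition 3.9 with $x\triangleright y=yx$, $\mathbf B'=\mathbf B$, $\mathbf I'=\mathbf I$, $\mathbf D=\mathbf D'=\mathbf C$ and $a^\triangleleft=a^\triangleright=a$. In the resulting monoidal structure, $\mathbf{CP}$ realizes $(x,y)\mapsto y\otimes x$. By (W) this gives a symmetry, whose axioms hold on elements.

An $\mathbf{SK}$-algebra has $\mathbf I=\mathbf{SKK}$, $\mathbf B=\mathbf S(\mathbf{KS})\mathbf K$ and $\mathbf C=\mathbf S(\mathbf{BBS})(\mathbf{KK})$. Take $\|*\|=\{\mathbf I\}$. Then $\mathbf{KI}$ realizes $X\to I$, so $I$ is terminal. The two projections from $X,Y$ are realized by $\mathbf K$ and $\mathbf{KI}$. If $r,s$ realize $f,g$, then $\mathbf S(\mathbf{BP}r)s$ realizes $z\mapsto f(z)\otimes g(z)$. Every element of $X\otimes Y$ has the form $x\otimes y$, so this pairing is unique and $\otimes$ is the product.

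For the converses, Proposition 4.4 makes Lemma 3.2 and substitution available. Let $(x,y)\mapsto x\otimes y$ be the transpose of $id_{X\otimes Y}$. Naturality of the adjunction gives $(f\otimes g)(x\otimes y)=f(x)\otimes g(y)$, and a map $m:A\otimes A\to A$ with $m(x\otimes y)=xy$.

The object $I\otimes I\cong I$ has one element. So naturality along the maps $p_x$ of Proposition 4.3 shows that a symmetry sends $x\otimes y$ to $y\otimes x$. In the Cartesian case it likewise shows that the projections send $x\otimes y$ to $x$ and $y$, and that the diagonal sends $x$ to $x\otimes x$.

- In the symmetric case, $(x,y)\mapsto yx$ is therefore a map, with a realizer $\mathbf T$. Since $xzy=\mathbf Tx(\mathbf B(\mathbf Ty))z$, Lemma 3.2 gives $\mathbf C$.
- In the Cartesian case, let $\mathbf K$ realize $(x,y)\mapsto\pi_1(x\otimes y)$. Let $\mathbf S$ realize the composite of $(x,y,z)\mapsto(x\otimes y)\otimes z$ with $m\circ\langle m\circ\langle\pi_1,\pi_3\rangle,\,m\circ\langle\pi_2,\pi_3\rangle\rangle$. ∎

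## 6. Related work

The four classes and the correspondence are Tomita's [Tom21, Tom22, Tom23]. For the first row of Table 1 our argument is essentially the original one. Hasegawa [Has23] identifies $\mathbf{BI}(-)^\bullet$-algebras with the applicative structures that are combinatory complete for planar polynomials. Kuzmin, Nester, Reimaa and Speight [KNRS25] prove more generally that combinatory completeness is equivalent to the computable maps forming a multicategory, and Nester [Nes26] applies this to models of the planar lambda calculus. These results are close to Propositions 3.3 and 4.1. For the other three rows we know of no proof other than Tomita's.

Describing tensor products by universal maps in a multicategory is a standard idea [Her00]. Its interaction with closedness is studied by Eilenberg and Kelly [EK66], Manzyuk [Man12], and Bourke and Lack [BL18]. Lemma 3.6 is a concrete use of this idea. The objects it constructs are the units and tensor products of [Tom23], including the quotient for modest sets, whose general setting is Day's reflection theorem [Day72].

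An element satisfying $\mathbf Exy=x\triangleright y$ already appears in [Tom23, Propositions 3.33 and 5.8], where it serves as $\mathbf L$ and defines the left application. What we add is Lemma 3.11, which shows that property (E) of this element accounts for all the remaining axioms. That property resembles the enumeration and parameter theorems of recursion theory, as abstracted in Turing categories [CH08].

## 7. Conclusion

We have reduced Tomita's correspondence to three statements. Planar abstraction corresponds to closure of maps under substitution. Tuplings correspond to units and tensor products. A left evaluator corresponds to the second internal hom. Each is detected at the modest set $A$, which is why one proof serves both assemblies and modest sets.

The strictness of the inclusions between the classes and the models of modalities in [Tom23] are separate results, which we have not revisited. Our converses use totality through (F3). Extending them to partial applicative structures, as asked in [Tom23, Remark 5.2] for the Cartesian case, remains future work.
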